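\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cC}{\mathcal C}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}

\begin{document}

\title[Critical local smoothing for averages over curves]{Local smoothing for averages over curves\\ at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the averages over dilates of a smooth nondegenerate curve in $\R^d$, $d\ge3$, gain exactly $2/p$ derivatives in $L^p(\R^{d+1})$ when $4(d-1)\le p<\infty$. The order of smoothing and the range of $p$ are both optimal. The main case is the critical exponent $p=4(d-1)$, at which the two known obstructions to local smoothing coincide.
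\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge 3$ and let $\gamma:[-1,1]\to\R^d$ be a smooth curve which is nondegenerate, meaning that $\det(\gamma',\dots,\gamma^{(d)})$ never vanishes. For $\psi\in C_c^\infty((-1,1))$ put
\[
\mathcal A_tf(x)=\int f(x-t\gamma(s))\psi(s)\,ds .
\]
Given $\chi_0\in C_c^\infty((1/2,4))$, the local smoothing problem asks for which $p$ and $\alpha$ we have
\begin{equation}\label{ls}
\|\chi_0(t)\mathcal A_tf\|_{L^p_\alpha(\R^{d+1})}\le C\|f\|_{L^p(\R^d)}.
\end{equation}

\subsubsection*{Earlier results}
The first estimates of this kind for space curves are due to Pramanik and Seeger \cite{PS}. Ko, Lee and Oh \cite{KLO} showed that $\alpha\le 2/p$ is necessary, and they proved \eqref{ls} for $\alpha<2/p$ when $p\ge 4d-2$. Beltran and Hickman \cite{BH} found a second necessary condition, $\alpha\le\frac1d(\frac12+\frac2p)$. Gan, Maldague and Oh \cite{GMO} then obtained local smoothing of every order
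\[
\alpha<\min\Big\{\frac1d,\ \frac1d\Big(\frac12+\frac2p\Big),\ \frac2p\Big\},\qquad 2\le p<\infty .
\]
The associated maximal problem was settled in all dimensions by Gan, Oh and Shin \cite{GOS}. The local smoothing estimates of \cite{KLO,GMO} lose an arbitrarily small number of derivatives. For the related half-wave equation in high dimensions, such a loss was removed by Heo, Nazarov and Seeger \cite{HNS} for large $p$.

\subsubsection*{The endpoint estimate}
The two necessary conditions above meet at $p=4(d-1)$. We remove the loss on the whole range where the order $2/p$ is possible, including this exponent.

\begin{thm}\label{main}
Let $d\ge3$ and let $\gamma$ be smooth and nondegenerate. If $4(d-1)\le p<\infty$, then \eqref{ls} holds with $\alpha=2/p$.
\end{thm}

By \cite{KLO} the order cannot be raised, and by \cite{BH} the statement is false for $2\le p<4(d-1)$. We do not treat the borderline order of smoothing for $2<p<4(d-1)$.

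It is enough to prove the case $p=4(d-1)$. The rest follows by complex interpolation with the trivial $L^\infty\to\mathrm{bmo}$ bound.

\subsubsection*{The method}
At the critical exponent no scale is negligible. At frequency $\lambda$ and for every $\rho\in[\lambda^{-1/d},1]$, there are waves attached to arcs of length $\rho$ which focus on a ball of radius $r=(\lambda\rho^{d-1})^{-1}$ and add up there with square root cancellation. All these configurations are of the same strength, and different frequencies can focus on the same ball. So we need estimates without loss for each $(\lambda,\rho)$, and we must then sum in both parameters. There are two main steps.

\noindent$\bullet$ We prove a square function estimate at resolution $r$ which has no loss and treats all frequencies together (Proposition \ref{avg}). We follow the energy of the wave packets passing through a level set from large to small time scales. Each step has constant $1$, apart from packets which pass through the level set twice. Lemma \ref{tang} shows that such packets are rare by a power of the scale. The reason is that double incidences at unit resolution force incidences of polynomial multiplicity at a coarser resolution.

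\noindent$\bullet$ We compare the operator with this square function. When $d\ge3$, the products of separated waves have frequencies near a curved cone, and decoupling these products gains a power of the separation.

Several ideas come from earlier work. The decomposition by the dominant derivative of the phase is in the spirit of \cite{KLO,GMO}. We also use the Whitney decomposition of \cite{TVV}, the broad--narrow argument of \cite{BG}, the frequency shells of \cite{GWZ}, the high--low argument of \cite{GSW}, the passage from local smoothing to incidence bounds in \cite{W}, and the sharp function argument of \cite{PRS}. The two deep results we quote are decoupling (see \eqref{bghs}) and the estimate \eqref{ls} for $\alpha<2/p$, $p\ge4d-2$, from \cite{KLO}.

\smallskip\noindent\emph{Organization.}
Section \ref{s:model} reduces the theorem to a model operator and states the square function estimates, Proposition \ref{sq}. Assuming these, we prove the theorem in Section \ref{s:proof}. Proposition \ref{sq} is proved in Section \ref{s:sq}, and the incidence lemma needed there in Section \ref{s:tang}.

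\smallskip\noindent\emph{Notation.}
From now on
\[
p=4(d-1),\qquad q=\frac p2,\qquad \beta=\frac12-\frac2p=\frac12-\frac1q=1-\frac{2d}p .
\]
The letter $c$ denotes small positive constants and $\ep>0$ is arbitrarily small. Scales are dyadic unless they are defined otherwise. The \emph{spectrum} of a function is its Fourier support. A function is \emph{smooth with respect to} a symmetric convex set if its derivatives along vectors of that set are $O(1)$ up to a large fixed order. We fix an even probability density $\phi$ on $\R^{d+1}$ with compact spectrum and $\phi(z)\approx(1+|z|)^{-M}$, where $M$ is large. We set $\phi_\ell=\ell^{-d-1}\phi(\cdot/\ell)$, and $\phi_0$ is the Dirac mass. $P_\nu$ is a Littlewood--Paley projection to frequency $\nu$.

\section{Reduction to a model operator}\label{s:model}

\subsection{Rescaling and decoupling}
For a dyadic interval $I$ with left endpoint $s_I$, let $M_I$ be the matrix with columns $|I|^j\gamma^{(j)}(s_I)$, $1\le j\le d$. \emph{Rescaling $I$} means replacing $\gamma$ by $M_I^{-1}(\gamma(s_I+|I|\,\cdot)-\gamma(s_I))$ and $x$ by $M_I^{-1}(x-t\gamma(s_I))$. After a partition of unity and one rescaling, we may assume that $\psi$ is supported in $[0,1]$ and that $\gamma$ and all its rescalings are as close as we wish to $(s,s^2/2!,\dots,s^d/d!)$ on a large interval. All estimates below are uniform over these curves.

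Put $G=(\gamma,1)$. For $\zeta=(\xi,\zeta_0)\in\R^{d+1}$ let
\[
\Phi(s)=\Phi_\zeta(s)=G(s)\cdot\zeta,\qquad |\zeta|_{I,k}=\max_{k\le j\le d}|I|^j|\Phi^{(j)}(s_I)| .
\]
For $k\ge1$ this depends only on $\xi$. By Taylor's formula, moving $s_I$ within $CI$ changes $|\zeta|_{I,k}$ by a bounded factor, up to an error which is a small multiple of $|I||\zeta|_{I,1}$.

\begin{lem}\label{overlap}
Let $i\in\{0,1\}$ and $\nu>0$. A given $\zeta$ satisfies $|\zeta|_{I,i}\lesssim\nu\lesssim|\zeta|_{I,i+1}$ for only $O(1)$ dyadic intervals $I\subset[0,1]$.
\end{lem}

\begin{proof}
We may assume $|I|$ is small. By pigeonholing there is $\sigma\approx|I|$ such that one of the terms $\sigma^j|\Phi^{(j)}(s_I)|$, $j\ge i$, is much larger than the others, and its index $k$ exceeds $i$. Then $\Phi^{(k-1)}$ has a zero within $\sigma$ of $I$, at which $\max_{j\ge k}|\Phi^{(j)}|\approx|\xi|$. By Rolle's theorem there are $O(1)$ such zeros. Each of them determines $|I|$ up to a constant, since $|\zeta|_{I,i+1}\approx\nu$.
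\end{proof}

For $k\ge0$ and $2\le u<\infty$ set
\[
Q_k=1+\frac{k(k+1)}2,\qquad e_k(u)=\max\Big\{\frac12-\frac1u,\ 1-\frac{Q_k}u\Big\}.
\]
We use the following consequence of \cite{BDG}, proved in \cite[Theorem 4.4]{BGHS}. Let $2\le k\le d$. For each $\theta$ of length $\delta$, suppose that on the spectrum of $F_\theta$ we have $|\zeta|\lesssim1$, $|\Phi^{(k)}(s_\theta)|\approx1$, and $|\Phi^{(j)}(s_\theta)|\lesssim\delta^{k-j}$ for $j<k$. Then
\begin{equation}\label{bghs}
\Big\|\sum_\theta F_\theta\Big\|_u\lesssim\delta^{-e_k(u)-\ep}\Big(\sum_\theta\|F_\theta\|_u^u\Big)^{1/u}.
\end{equation}
For $k=1$ the same bound follows by interpolating between $L^2$ and $L^\infty$. For $k=0$ it is H\"older's inequality.

\begin{lem}\label{dec}
Let $\Lambda_0,\dots,\Lambda_d>0$ and $\delta\le|I|$. Let $L_k$ be the ratio of the endpoints of the range of $\sigma\in[\delta,|I|]$ in which $\sigma^k\Lambda_k=\max_j\sigma^j\Lambda_j$, with $L_k=1$ if this range is empty. For $\theta\subset I$ of length $\delta$, suppose that each $\zeta$ in the spectrum of $F_\theta$ satisfies, at some $s\in\theta$,
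\[
|\Phi^{(j)}(s)|\lesssim\Lambda_j\ \text{ for all }j,\qquad |\Phi^{(j)}(s)|\gtrsim\Lambda_j\ \text{ whenever }L_j\ge C.
\]
Then
\[
\Big\|\sum_\theta F_\theta\Big\|_u\lesssim(|I|/\delta)^{\ep}\prod_kL_k^{e_k(u)}\Big(\sum_\theta\|F_\theta\|_u^u\Big)^{1/u}.
\]
\end{lem}

\begin{proof}
Treat the ranges one at a time. If the $k$-th range is $[\sigma',\sigma'']$, rescale each interval of length $c\sigma''$ and apply \eqref{bghs} to its subintervals of length $\sigma'$. The remaining bounded ratios are covered by the triangle inequality.
\end{proof}

\begin{cor}\label{dec2}
Let $k\ge1$ and $A\ge1$. Suppose that $|\zeta|_{\theta,0}\lesssim A\nu$ and $|\zeta|_{\theta,k}\gtrsim\nu$ on the spectrum of $F_\theta$, where $|\theta|=\delta$. Then \eqref{bghs} holds with an extra factor $A^C$.
\end{cor}

\begin{proof}
Decompose each $\Phi^{(j)}(s_\theta)$, $j\ge1$, dyadically, lumping together the values below $c\nu$. This gives $O(\log^d(2A/\delta))$ terms. Apply Lemma \ref{dec} with $\Lambda_0=A\nu$. The ranges with index less than $k$ have total ratio $O(A)$, and $e_j$ is nonincreasing in $j$.
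\end{proof}

\subsection{Decomposition of the symbol}
Let $\chi(t)$ have spectrum in $[-1,1]$ and satisfy $|\chi(t)|\le(1+|t|)^{-M_0}$, with $M_0$ large.

\begin{defn}
A \emph{piece} $a$ consists of a dyadic interval $J$ of length $\rho$, a number $\mu\ge1$, and a symbol $b_a(\xi)$ which is smooth with respect to $\{|\xi|_{J,1}\le\mu\}$. On the support of $b_a$ we require $|\xi|_{J,1}\approx\mu$ and, unless $\rho\approx1$, also $|\xi|_{J,3}\approx\mu$. In addition, one of the following holds on a slight enlargement of the support.
\begin{itemize}
\item[(S)] $|\Phi''|\approx\mu\rho^{-2}$ on $3J$, and $\Phi'$ has a zero $s_a(\xi)\in 3J$.
\item[(F)] $\mu=1$. In this case we put $s_a(\xi)=s_J$.
\end{itemize}
We set $h_a(\xi)=\gamma(s_a(\xi))\cdot\xi$, so that $\nabla h_a=\gamma(s_a)$, and
\[
F_a(x,t)=\rho\mu^{-1/2}\chi(t)\,e^{-ith_a(D)}b_a(D)f(x),\qquad r_a=\rho/\mu .
\]
\end{defn}

We consider collections of pieces of one kind, (S) or (F), with at most one piece for each $(J,\mu)$. \emph{The supports of the $b_a$ have bounded overlap.} For (F) this is Lemma \ref{overlap}. For (S) it holds because $\Phi'$ has $O(1)$ zeros, and a zero determines $\rho$ and $\mu$ up to constants. On the spectrum of $F_a$ we have $|\zeta|_{J,0}\lesssim\mu$. Rescaling $I\supset J$ turns $F_a$ into $|I|$ times the function attached to a piece of the rescaled curve, with the same $\mu$.

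\begin{prop}\label{model}
For every such collection, $\|\sum_aF_a\|_{L^p_{2/p}(\R^{d+1})}\lesssim\|f\|_p$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
The multiplier of $\mathcal A_t$ is $\int e^{-it\gamma(s)\cdot\xi}\psi(s)\,ds$, and bounded frequencies are harmless. For $\rho\le1$ let
\[
q_\rho(s,\xi)=\frac{\sum_{j=3}^d|\rho^j\Phi^{(j)}(s)|^2}{1+|\rho\Phi'(s)|^2+|\rho^2\Phi''(s)|^2},\qquad\text{so that}\quad 4q_\rho\le q_{2\rho}\le4^dq_\rho .
\]
With a cutoff $\vt$ equal to $1$ near $0$, insert $1=\vt(q_1)+\sum_{\rho<1}(\vt(q_\rho)-\vt(q_{2\rho}))$. Localize the denominator of $q_\rho$ to size $\mu^2$, and localize $s$ smoothly near dyadic intervals $J$ of length $c\rho$. Finally, separate the region $|\rho\Phi'|\lesssim c'\mu$, where $c'\ll c$.

If $\mu$ is large, then (S) holds in that region. Stationary phase, applied after rescaling $J$, writes its contribution as $\rho\mu^{-1/2}e^{-ith_a(\xi)}b(t,\xi)$. Here $b$ is smooth in $t\in[1/2,4]$ and is a symbol of the required kind in $\xi$.

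By integration by parts, every other contribution has the form $\rho\mu^{-n}e^{-it\gamma(s_J)\cdot\xi}b(t,\xi)$ with $n$ as large as we like. For fixed $\mu$, a dilation of $(x,t)$ by $\mu$ turns these into pieces of kind (F). This costs a fixed power of $\mu$, which is absorbed by $\mu^{-n}$.

In both cases we remove the $t$-dependence of $b$ by Fourier inversion in $t$. Multiplication by a smooth compactly supported function of $t$, and by $e^{i\omega t}$, is bounded on $L^p_{2/p}$ with polynomial growth in $\omega$. So Proposition \ref{model} applies, with $\chi$ nonvanishing on the relevant time interval.
\end{proof}

\subsection{Families}
We subdivide each piece with $\rho\ll1$. Decompose $\Phi^{(j)}(s_J)$, $3\le j\le d$, dyadically into sizes $\Lambda_j$, lumping together the values below $\mu\rho^{-2}$. Each term determines the function
\[
\omega(\sigma)=\max_{3\le j\le d}\sigma^j\Lambda_j,\qquad\rho\le\sigma\le1,
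\]
with $\omega(\rho)\approx\mu$. Collect the terms with the same $\omega$. The effect is to multiply $b_a$ by a product $b_a''$ of one-variable cutoffs in $\Phi^{(j)}(s_J)$ at the scales $\bar\Lambda_j=\min_\sigma\omega(\sigma)\sigma^{-j}$. Moreover $|\Phi^{(j)}(s_J)|\approx\bar\Lambda_j$ on the support whenever $j$ attains the maximum on a nontrivial range. If $\rho\approx1$ we make no subdivision and set $\omega(\sigma)=\mu\sigma^d$.

A \emph{family} $\ff$ is a set of such subdivided pieces with the same $\rho,\mu,\omega$. Its frequency is $|\xi|\approx\lambda:=\omega(1)$. Let $\rho=\rho_3\le\dots\le\rho_{d+1}=1$ be such that the index $k$ attains the maximum on $[\rho_k,\rho_{k+1}]$. Put
\[
N=1/\rho_d,\qquad K=\rho_d/\rho .
\]
We call $(\rho_{k+1}/\rho_k)_{3\le k<d}$ the \emph{shape} of $\ff$. The following facts are immediate.
\begin{itemize}
\item There are $O(\log^d 2K)$ shapes with $K$ of a given size, and $O(\log^C(2/\rho))$ families with given $\lambda$ and $\rho$.
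\item A given shape, $\lambda$ and $r=\rho/\mu$ determine $O(1)$ families.
\item We have
\begin{equation}\label{poly}
\omega(\sigma)\ge\lambda\sigma^d,\qquad \lambda\rho^d/\mu\lesssim K^{-1},\qquad\bar\Lambda_j\gtrsim r^{-1}\rho_d^{1-j}.
\end{equation}
\end{itemize}
From now on $F_a$ includes the factor $b_a''$. We write
\[
F_\ff=\lambda^{2/p}\sum_{a\in\ff}F_a,\qquad S_\ff^2=\lambda^{4/p}\sum_{a\in\ff}|F_a|^2 .
\]
Since $p=4(d-1)$, we have $\lambda^{4/p}=(\lambda\rho^d/\mu)^{4/p}r^{-4/p}\rho^{-1}$, and hence
\begin{equation}\label{weight}
\lambda^{4/p}|F_a|^2\lesssim K^{-4/p}r^{-4/p}\rho^{-1}|F_a|^2 .
\end{equation}

\subsection{Square function estimates}
For a fixed shape let $S_r^2=\sum\rho_a^{-1}|F_a|^2$. The sum is over the pieces of that shape with $r_a=r$, at all frequencies.

\begin{prop}\label{sq}
For $j\ge0$,
\begin{align}
\sum_rr^{-2}\|\phi_{2^jr}*S_r^2\|_q^q&\lesssim2^{-cj}\|f\|_p^p,\label{coarse}\\
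\sum_rr^{-2}\|P_{2^j/r}S_r^2\|_q^q&\lesssim K2^{-cj}\|f\|_p^p.\label{fine}
\end{align}
Moreover, for every family,
\begin{equation}\label{leaf}
\sum_{a\in\ff}\|F_a\|_p^p\lesssim\rho^p\mu^{-2}\|f\|_p^p .
\end{equation}
\end{prop}

We postpone the proof to Section \ref{s:sq}. The next corollary performs the summation in $r$.

\begin{cor}\label{H}
There is a function $H$ with $\|H\|_p\lesssim\|f\|_p$ such that
\begin{equation}\label{Hbd}
\Big(\sum_\lambda\Big(\sum_{\ff\text{ of frequency }\lambda}(\phi_{\ell_\ff}*S_\ff^2)^{1/2}\Big)^2\Big)^{1/2}\lesssim H
\end{equation}
whenever the numbers $\ell_\ff\ge0$ take at most two values. The same bound holds for a single $\lambda$ and arbitrary $\ell_\ff$. Also, for $\ell\le r$,
\begin{equation}\label{remove}
\|S_\ff^2-\phi_\ell*S_\ff^2\|_q\lesssim(\ell/r)^c\|f\|_p^2 .
\end{equation}
\end{cor}

\begin{proof}
Let $\|f\|_p=1$. The bound \eqref{remove} follows from \eqref{weight} and Proposition \ref{sq} applied to one family.

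Fix a shape and set
\[
v_{r,j}^2=r^{-4/p}\phi_{2^{-j}r}*|P_{2^j/r}S_r^2|\quad(j\ge1),\qquad v_{r,j}^2=r^{-4/p}\phi_{2^{-j}r}*S_r^2\quad(j\le0).
\]
Then $r^{-2/p}(\phi_\ell*S_r^2)^{1/2}\lesssim\sum_jv_{r,j}$ for all $\ell\ge0$. By \eqref{weight} and Minkowski's inequality we may take $H$ to be the sum over shapes of $K^{-2/p}\sum_{j,r}v_{r,j}$. It remains to show that $\|\sum_rv_{r,j}\|_p^p\lesssim K2^{-c|j|}$.

Fix $j$ and write $v_r=v_{r,j}$. We know that $\sum_r\|v_r\|_p^p\lesssim K2^{-c|j|}$. Let $r'=2^nr$ and $\ell=2^{-j}r'$. Since $v_{r'}$ is essentially constant at scale $\ell$,
\[
\int(v_rv_{r'})^{p/2}\lesssim\int(\phi_\ell*v_r^{p/2})\,v_{r'}^{p/2}\le\int(\phi_\ell*v_r^2)^{\theta}(\phi_\ell*v_r^p)^{1-\theta}v_{r'}^{p/2},
\]
where $\theta=p/(2p-4)\in(0,1)$. Also $\phi_\ell*v_r^2\lesssim r^{-4/p}\phi_\ell*S_r^2$. So \eqref{coarse} and H\"older's inequality give
\[
\sum_r\int(v_rv_{2^nr})^{p/2}\lesssim K2^{-c|j|}2^{-c(n-|j|)_+}.
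\]
Now expand $(\sum_rv_r)^p$, which is possible as $p$ is an integer. In each product, pair the factors with the smallest and the largest $r$, and apply H\"older's inequality. There are $O((1+n)^p)$ patterns of ratios with total spread $2^n$. Summing in $n$ proves the claim.
\end{proof}

\section{Proof of Proposition \ref{model}}\label{s:proof}
Until Section \ref{ss:sum} we fix $\lambda$ and assume $\|f\|_p=1$. If $F$ is a sum of functions $F_\ff$ of frequency $\lambda$, let $F_I$ be its part coming from pieces with $J\subset I$, and put
\[
\|F\|_{p,\sigma}=\Big(\sum_{|I|=\sigma}\|F_I\|_p^p\Big)^{1/p}.
\]

\subsection{Direct bounds}
For $3\le k\le d-1$ we have $e_k(p)\le1-(2k+1)/p$, and $e_d(p)=1/2-1/p$. So Lemma \ref{dec}, \eqref{leaf} and \eqref{poly} give, for $\rho\le\sigma\le\rho_d$,
\begin{align}
\|F_\ff\|_{p,\sigma}&\lesssim\lambda^{2/p}\sigma\,\omega(\sigma)^{-2/p}(\rho/\sigma)^{1/p-\ep}\le\sigma^\beta(\rho/\sigma)^{1/p-\ep},\label{low}\\
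\|F_\ff\|_p&\lesssim N^{1/p+\ep}K^{-1/p+\ep}.\label{direct}
\end{align}
We call $\ff$ \emph{minor} if $K\ge N^2$, and \emph{principal} otherwise. A minor family satisfies $\|F_\ff\|_p\lesssim\rho^c$. A principal family has $\rho\ge N^{-3}$.

In the next two lemmas $\tau$ runs over the dyadic intervals of one fixed length, and $w_\tau$ are probability measures on $\R^{d+1}$. We consider the seminorms
\[
V_\sigma(F)=\Big(\sum_\tau w_\tau*\phi_{1/(\lambda\sigma)}*|F_\tau|^2\Big)^{1/2}.
\]
We assume that $\cC\ge1$ is a number with the following property. For all $\sigma\le|\tau|$, and every sum $F$ of families (or of parts of families) with $\rho_d\le\sigma$,
\begin{equation}\label{hyp}
\|F\|_{p,\sigma}\lesssim\cC\sigma^\beta .
\end{equation}

\subsection{Products of separated waves}
Write $I\sim I'$ if $I,I'$ are nonadjacent dyadic intervals of equal length whose parents are adjacent. The \emph{Whitney term at level $\sigma'$} is
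\[
W_{\sigma'}=\sum_\tau w_\tau*\sum_{\substack{I\sim I'\subset\tau,\ |I|=\sigma'}}F_I\overline{F_{I'}} .
\]
Suppose first that $F=F_\ff$ and $C\rho_k\le\sigma'\le c\rho_{k+1}$. Let $\zeta,\zeta'$ lie in the spectra of pieces with $J\subset I$ and $J'\subset I'$. Then $|\Phi_\zeta^{(k-1)}(s_J)|\lesssim\bar\Lambda_k\rho_k$, and the same holds for $\zeta'$ at $s_{J'}$. Also $|\Phi_{\zeta'}^{(k)}|\approx\bar\Lambda_k$ between $J$ and $J'$. Hence
\begin{equation}\label{diff}
|\zeta-\zeta'|_{I,0}\approx|\zeta-\zeta'|_{I,k-1}\approx\omega(\sigma'),\qquad|\zeta-\zeta'|\gtrsim\lambda\sigma'^{\,d-k+1}.
\end{equation}
For $k=d$ this remains true, with $\omega(\sigma')=\lambda\sigma'^{\,d}$, for any sum of families with $C\rho_d\le\sigma'\le c$.

Since $e_{d-1}(q)=\beta$ and $e_2(q)<2\beta$, Corollary \ref{dec2} together with \eqref{hyp} and \eqref{low} yields
\begin{equation}\label{W}
\|W_{\sigma'}\|_q\lesssim\cC^2\sigma'^{\,\beta-\ep}\quad(k=d),\qquad\|W_{\sigma'}\|_q\lesssim\sigma'^{\,c}\quad(3\le k<d).
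\end{equation}
Below, $S_{\ff,\tau}$ denotes the part of $S_\ff$ with $J\subset\tau$.

\begin{lem}\label{one}
If $|\tau|\ge\rho$, then
\[
V_\sigma(F_\ff)\lesssim\Big(\sum_\tau w_\tau*\phi_{1/(\lambda\sigma)}*S_{\ff,\tau}^2\Big)^{1/2}+\mathcal R,\qquad\|\mathcal R\|_p\lesssim\cC\big(\sigma^{\beta/2-\ep}+\min(\sigma,\rho_d)^c\big).
\]
\end{lem}

\begin{proof}
Split $\ff$ into $O(1)$ parts so that in each part distinct intervals $J$ are at least $C\rho$ apart, and no distance $|s_J-s_{J'}|$ lies in $[c\rho_k,C\rho_k]$ for any $k$. Here $c$ and $C$ are as extreme as we wish. For such a part, $\sum_\tau w_\tau*|F_\tau|^2$ is the diagonal sum plus Whitney terms, each of which satisfies \eqref{diff}. Convolution with $\phi_{1/(\lambda\sigma)}$ annihilates the terms with $\sigma'^{\,d-k+1}\gg\sigma$. Sum \eqref{W} over the remaining levels.
\end{proof}

The next lemma handles many values of $N$ at once. It is essential that its iteration has constant $1$.

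\begin{lem}\label{chain}
There is $C_0$ with the following property. Let $|\tau|=\sigma_0\le c$, and let $F$ be a sum of principal families with $N\ge\sigma_0^{-C_0}$. Then, with $\ell_\ff\approx N^{1/C_0}/\lambda$,
\[
V_{\sigma_0}(F)\lesssim\sum_\ff\Big(\sum_\tau w_\tau*\phi_{\ell_\ff}*S_{\ff,\tau}^2\Big)^{1/2}+\mathcal R,\qquad\|\mathcal R\|_p\lesssim\cC\sigma_0^{\beta/2-\ep}.
\]
\end{lem}

\begin{proof}
For $\sigma\le\sigma_0$ let $F^\sigma$ be the sum of the families with $N\ge\sigma^{-C_0}$. By the triangle inequality for $V_\sigma$,
\[
V_\sigma(F^\sigma)\le V_{\sigma/2}(F^{\sigma/2})+|E_\sigma|^{1/2}+\sum_{\sigma^{-C_0}\le N<(\sigma/2)^{-C_0}}V_\sigma(F_\ff),
\]
where
\[
E_\sigma=k_\sigma*\sum_\tau w_\tau*|F^{\sigma/2}_\tau|^2,\qquad k_\sigma=\phi_{1/(\lambda\sigma)}-\phi_{2/(\lambda\sigma)}.
\]
Iterate this inequality and apply Lemma \ref{one} to the last sum. There are $O(\log^C\sigma^{-1})$ families in it, and $\rho_d^c\lesssim\sigma^{\beta/2}$ if $C_0$ is large. So it suffices to prove $\|E_\sigma\|_q\lesssim\cC^2\sigma^{\beta-\ep}$.

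Let $\sigma_1\approx\sigma^{C_0/2}$. Write $\sum_\tau w_\tau*|F^{\sigma/2}_\tau|^2=\sum_{\sigma'\ge\sigma_1}W_{\sigma'}+Z$, where $Z$ collects the products $F_I\overline{F_{I'}}$ with $I,I'$ equal or adjacent of length $\sigma_1$. The kernel $k_\sigma$ annihilates $W_{\sigma'}$ for $\sigma'\gg\sigma$. The other Whitney terms are controlled by \eqref{W}.

Split $k_\sigma*Z$ at the frequency $|\zeta|=\lambda\sigma^2$. In the high part, the term belonging to $I$ has $|\zeta|_{I,0}\lesssim\lambda\sigma_1^d$. Since $\sigma_1\ll\sigma^2$, it also has $|\zeta|_{I,d}\gtrsim\sigma^2\lambda\sigma_1^d$. Corollary \ref{dec2} and \eqref{hyp} bound this part by $\sigma^{-C}\cC^2\sigma_1^{\beta-\ep}$, which is acceptable for large $C_0$.

The low frequency part of $k_\sigma$ has $L^1$ norm $O(\sigma^2)$, because $\phi$ is even. By H\"older's inequality and \eqref{hyp}, $\|\sum_\tau w_\tau*|F^{\sigma/2}_\tau|^2\|_q\lesssim\cC^2\sigma_0^{-1/q}$. By \eqref{W} the same bound holds for $Z$. So the low part is $O(\cC^2\sigma^{2-1/q})$.
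\end{proof}

\subsection{The estimate at a fixed frequency}
\begin{prop}\label{fixed}
Every sum $F$ of families of frequency $\lambda$ satisfies $\|F\|_p\lesssim\|f\|_p$. Consequently \eqref{hyp} holds for all $\sigma$ with $\cC\lesssim1$.
\end{prop}

\begin{proof}
We first explain the consequence. If all families have $\rho_d\le\sigma$ and $\sigma$ is small, then $F_I$ depends only on the part of $f$ with $|\xi|_{I,1}\lesssim\lambda\sigma^d$ and $|\xi|\approx\lambda$. These regions have bounded overlap. So the corresponding smooth projections $f_I$ satisfy $\sum_I\|f_I\|_p^p\lesssim\|f\|_p^p$, by interpolation between $L^2$ and $L^\infty$. Rescaling $I$ turns $F_I$ into $\sigma^{1-2d/p}=\sigma^\beta$ times a sum of families of frequency $\lambda\sigma^d$. This gives \eqref{hyp}.

Let $1\ll L_0\ll L$ be constants. Call $f$ \emph{thin} if its spectrum lies in a slab $\{|l(\xi)/l_0-1|\le1/L\}$, where $l_0\neq0$ and $l$ is a linear form close to $\xi_d$. Rescaling a short interval preserves this property. Let $\cC\ge1$ be the best constant in the proposition for thin $f$, over all rescalings of $\gamma$ and all frequencies below an arbitrary fixed bound. It is finite. By the previous paragraph, \eqref{hyp} holds for thin $f$ and $\sigma\le1/L_0$.

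By \eqref{direct}, the minor families and those with $N<L^{C_0}$ contribute $O(L^C)$, for any $f$. On the remaining families $|\xi_d|\approx\lambda$, so for them a general $f$ splits into $O(L)$ thin parts. It is therefore enough to bound $\cC$. Let $f$ be thin and let $F$ be a sum of the remaining families.

Take $|\tau|=1/L$. Let $w_\tau$ be the kernel $\phi$ adapted to the box dual to $\{|\zeta|_{\tau,0}\le\lambda L^{-d}\}$, and put $V=V_{1/L}(F)$. Then $\sum_\tau|F_\tau|^2\lesssim\sum_\tau w_\tau*|F_\tau|^2\lesssim V^2$, and $V$ is essentially constant at scale $L/\lambda$. Since $w_\tau\lesssim L^C\phi_{L^d/\lambda}$, Lemma \ref{chain} and Corollary \ref{H} give
\begin{equation}\label{Vbd}
\|V\|_p\lesssim L^C+\cC L^{-\beta/2+\ep}.
\end{equation}
Pointwise we have
\[
|F|\lesssim\max_{|I|=1/L_0}|F_I|+L_0^C\max\mathfrak B,\qquad\mathfrak B=\prod_{i=1}^d|F_{I_i}|^{1/d},
\]
where the last maximum is over pairwise nonadjacent $I_1,\dots,I_d$ of length $1/L_0$. The first term has norm $O(\cC L_0^{-\beta})$. Fix $I_1,\dots,I_d$ and a small $\eta>0$.

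\emph{The set where $\mathfrak B\le L^{1/2-\eta}V$.} Define $\zeta(s)$ by $\Phi^{(j)}(s)=0$ for $j<d$ and $l(\xi)=l_0$. This curve is a small perturbation of a moment curve, dilated by $l_0$. By thinness, the spectrum of $F_\tau$ lies within $O(\lambda/L)$ of $\zeta(s_\tau)$. Hence the spectra of the products $F_{\tau_1}\cdots F_{\tau_d}$ with $\tau_i\subset I_i$ overlap $O(L_0^C)$ times, even after thickening by $\lambda/L$. By Plancherel's theorem, $\int_B\mathfrak B^{2d}\lesssim L_0^C\int_BV^{2d}$ on each ball $B$ of radius $L/\lambda$. So the $L^p$ norm of $\mathfrak B$ on our set is
\[
\lesssim L_0^CL^{(1/2-\eta)(1-2d/p)}\|V\|_p=L_0^CL^{\beta/2-\eta\beta}\|V\|_p .
\]

\emph{The complementary set.} Here $\mathfrak B\le|F_I|$ and $V<L^{\eta-1/2}|F_I|$ for some $I=I_i$. Consider the part $\Omega_h$ of this set where $h<|F_I|\le2h$. Let $\Pi_\tau$ be a smooth projection which reproduces $F_\tau$, adapted to the region $|\zeta|_{\tau,0}\lesssim\lambda L^{-d}$, $|\zeta|\approx\lambda$. Put $b=ChL^{2\eta-1}$. On $\Omega_h$,
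\[
\sum_\tau\big|\Pi_\tau(F_\tau1_{|F_\tau|>b})\big|\lesssim b^{-1}V^2,
\]
so this sum is at most $h/2$ if $C$ is large. Thus $|\sum_{\tau\subset I}\Pi_\tau(F_\tau1_{|F_\tau|\le b})|\ge h/2$ on $\Omega_h$. With $u=d(d+1)$, \eqref{bghs} gives
\[
|\Omega_h|\lesssim h^{-u}L^{u/2-1+\ep}\sum_\tau\int_{|F_\tau|\le b}|F_\tau|^u .
\]
Multiply by $h^p$, sum over dyadic $h$ and use \eqref{hyp}. The result is
\[
\lesssim L^{u/2-1+\ep-(1-2\eta)(u-p)}\,\cC^pL^{-p\beta}=\cC^pL^{(p+2-u)/2+2\eta(u-p)+\ep}.
\]
Since $u>p+2$ for $d\ge3$, the exponent is negative when $\eta$ is small.

Together with \eqref{Vbd} these bounds give $\cC\lesssim L^C+\cC(L_0^{-\beta}+L_0^CL^{-c})$. Choose $L_0$ large and then $L$ large.
\end{proof}

\subsection{Summation over the frequencies}\label{ss:sum}
Let $F_\lambda$ be the sum of the $F_\ff$ of frequency $\lambda$. Its spectrum lies in $|\zeta|\approx\lambda$, and it depends only on a Littlewood--Paley piece $f_\lambda$ of $f$, where $\sum_\lambda\|f_\lambda\|_p^p\lesssim\|f\|_p^p$. Signs can be absorbed in the symbols. So by Littlewood--Paley theory it suffices to show $\|\sum_\lambda F_\lambda\|_p\lesssim\|f\|_p$ for finite sums.

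By the Fefferman--Stein theorem we may estimate the sharp function instead. On a cube of side $\ell$, the frequencies $\lambda\le1/\ell$ have oscillation $O(\sup_\lambda\mathcal MF_\lambda)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. The other frequencies are almost orthogonal there. Hence
\begin{equation}\label{sharp}
\Big(\sum_\lambda F_\lambda\Big)^\#\lesssim\sup_\lambda\mathcal MF_\lambda+\sup_\ell\Big(\sum_{\lambda>1/\ell}\phi_\ell*|F_\lambda|^2\Big)^{1/2}.
\end{equation}
The first term is controlled by Proposition \ref{fixed}. For the second, we claim that with $\sigma_0=1/(\lambda\ell)$,
\begin{equation}\label{claim}
(\phi_\ell*|F_\lambda|^2)^{1/2}\lesssim\sum_\ff\big((\phi_\ell*S_\ff^2)^{1/2}+S_\ff\big)+\mathcal R_{\lambda,\sigma_0},\qquad\|\mathcal R_{\lambda,\sigma_0}\|_p\lesssim\sigma_0^c\|f_\lambda\|_p .
\end{equation}
If $\sigma_0\approx1$ this follows from Proposition \ref{fixed}. Otherwise we divide the families into three groups.
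\begin{itemize}
\item There are $O(\log^C\sigma_0^{-1})$ families with $\rho\ge\sigma_0^{3C_0}$. To each we apply Lemma \ref{one} with $\tau=[0,1]$ and $w_\tau$ the Dirac mass.
\item The minor families with $\rho<\sigma_0^{3C_0}$ go into $\mathcal R_{\lambda,\sigma_0}$, by \eqref{direct}.
\item The rest are principal with $N\ge\sigma_0^{-C_0}$. Let $F$ be their sum. For $|\tau|=\sigma_0$, the spectra of the $F_\tau$ have bounded overlap after thickening by $1/\ell$. So $\phi_\ell*|F|^2\lesssim V_{\sigma_0}(F)^2$ with Dirac masses $w_\tau$, and Lemma \ref{chain} applies. Since $\lambda r\gtrsim1/\rho$, we have $\ell_\ff/r\lesssim\rho^{1/2}$. So \eqref{remove} lets us replace $\phi_{\ell_\ff}*S_\ff^2$ by $S_\ff^2$, with an acceptable error.
\end{itemize}
This proves \eqref{claim}. By \eqref{Hbd}, the second term of \eqref{sharp} is $\lesssim H+\sum_{\sigma_0}\sup_\lambda\mathcal R_{\lambda,\sigma_0}$. Its $L^p$ norm is $\lesssim\|f\|_p+\sum_{\sigma_0}\sigma_0^c(\sum_\lambda\|f_\lambda\|_p^p)^{1/p}$. This completes the proof of Proposition \ref{model}. \qed

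\section{The square function}\label{s:sq}
Proposition \ref{sq} rests on the following estimate for bounded data.

\begin{prop}\label{avg}
Fix $r$, and consider pieces with $r_a=r$ and distinct intervals $J$. We allow extra factors $b_a''$ whose kernels are $O(1)$ in $L^1$ and which are smooth with respect to the ball of radius $1/r$. Let $S^2=\sum\rho_a^{-1}|F_a|^2$, and let $(S^\flat)^2$ be its conditional expectation on the grid of $r$-cubes. If $\|f\|_\infty\le1$, then
\begin{align}
\phi_{2^jr}*S^2&\lesssim2^{-j},\qquad j\ge0,\label{infty}\\
|\{S^\flat>v\}|&\lesssim v^{-7}r^2\sum_a\|b_a(D)f\|_2^2,\qquad v>0.\label{weak}
\end{align}
\end{prop}

\subsection{Proof of Proposition \ref{sq}}
By \eqref{poly}, Proposition \ref{avg} applies to $S_r$, after splitting into $O(1)$ collections. Sum \eqref{weak} over $r$ and use the bounded overlap of the $b_a$. We find that the sublinear map $f\mapsto(S_r^\flat)_r$ is of restricted weak type $(7,7)$, for the measure $r^{-2}dz$ on the $r$-th copy of $\R^{d+1}$. By \eqref{infty} it is bounded on $L^\infty$, hence on $L^u$ for $u>7$. By Young's inequality the same is true of $f\mapsto((\phi_{2^jr}*S_r^2)^{1/2})_r$. As $p\ge8$, a further interpolation with \eqref{infty} gives \eqref{coarse}.

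The same argument works after rescaling all intervals $I$ of length $\sigma$. Let $S_{r,I}$ be the part of $S_r$ with $J\subset I$. Let $\phi_{r,I}$ be the kernel which becomes $\phi_{r/\sigma}$ under the rescaling of $I$. We obtain
\begin{equation}\label{resc}
\sum_r\sum_{|I|=\sigma}(\sigma/r)^2\|\sigma^{-1}\phi_{r,I}*S_{r,I}^2\|_q^q\lesssim\|f\|_p^p ,
\end{equation}
provided the factors $b_a''$ are admissible in the rescaled problem. By \eqref{poly} this is so for the pieces with $\rho_d\le\sigma$. It is also so for pieces without factors $b_a''$.

Apply the latter case with $I=J$. Then $|F_a|^2\lesssim\phi_{r,J}*|F_a|^2$, and the factors $b_a''$ are bounded on $L^p$. So for a fixed shape and a fixed $\rho$,
\[
\sum_a\mu_a^2\rho^{-p}\|F_a\|_p^p\lesssim\|f\|_p^p,
\]
which contains \eqref{leaf}. By H\"older's inequality it follows that the pieces with a given $\rho\le\sigma$ satisfy \eqref{resc} with an extra factor $\sigma/\rho$. If $\sigma<\rho_d$ this factor is at most $K$, and the sum over such $\rho$ is geometric. Thus \eqref{resc} holds for all of $S_{r,I}$ with an extra factor $K$.

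Let $\widehat{k_I}$ be a smooth cutoff to $\{|\zeta|_{I,0}\le C|I|/r\}$, with $C$ large, and let $I^+$ be the parent of $I$. Since $|F_a|^2=k_J*|F_a|^2$, telescoping gives
\[
S_r^2=k_{[0,1]}*S_r^2+\sum_{\sigma<1}\sum_{|I|=\sigma}(k_I-k_{I^+})*S_{r,I}^2 .
\]
On the spectrum of $|F_a|^2$, with $J\subset I$, both $|\Phi(s_J)|$ and $\sigma|\Phi'(s_J)|$ are much smaller than $C\sigma/r$. Hence the term belonging to $I$ has spectrum in $|\zeta|_{I,0}\approx|\zeta|_{I,2}\approx\sigma/r$. In particular $|\zeta|\lesssim\sigma^{1-d}/r$ there, so only $\sigma\lesssim2^{-j/(d-1)}$ contributes to $P_{2^j/r}S_r^2$. By Corollary \ref{dec2} and \eqref{resc}, level $\sigma$ contributes
\[
\lesssim K\sigma^{q-2-qe_2(q)-\ep}\|f\|_p^p\le K\sigma^c\|f\|_p^p .
\]
This proves \eqref{fine}. \qed

\subsection{Propagation of energy}
We turn to Proposition \ref{avg}. Dilate $(x,t)$ by $R=1/r$, and put $u_a(t)=e^{-ith_a(D)}(b_ab_a'')(D)f$. Now $1/R\le\rho\le1$. On the support of $b_a$ we have $|\Phi^{(j)}|\lesssim\rho^{1-j}$ on $3J$ for $j\ge1$, and $|\Phi''|\approx1/\rho$ in case (S). For a cutoff $\vt(s)$ we write $\vt u_a$ for $\vt(s_a(D))u_a$. Let $\tilde b_a$ be a cutoff with values in $[0,1]$ which equals $1$ on the support of $b_a$.

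\begin{lem}\label{symb}
Let $0<\alpha\le1$, $\alpha V_{j+1}\le V_j\le1$ and $\rho V_1\lesssim\alpha$. Let $\vt$ be a cutoff at a scale $\gtrsim\rho V_1$, and suppose $|s_a-s_0|\lesssim\alpha$ on the support of
\[
m=\tilde b_a\,\vt(s_a)\,e^{-it(h_a-\gamma(s_0)\cdot\xi)}.
\]
Then the derivatives of $m$ of order $k$ along $\mathcal V=\{y:|\gamma^{(j)}(s_0)\cdot y|\le V_j,\ 1\le j\le d\}$ are $O((1+|t|\alpha V_1)^k)$.
\end{lem}

\begin{proof}
In case (F) this is clear. In case (S), consider
\[
(\upsilon,y)\mapsto V_1^{-1}\gamma'(s_a(\xi)+\rho V_1\upsilon)\cdot(\xi+y).
\]
At the origin its $\upsilon$-derivative has size $\approx1$, and all its derivatives in $\upsilon$ and along $\mathcal V$ are $O(1)$. By the implicit function theorem, all derivatives of $s_a$ along $\mathcal V$ are $O(\rho V_1)$. The gradient of $h_a-\gamma(s_0)\cdot\xi$ is $\gamma(s_a)-\gamma(s_0)$. Hence all derivatives of this function along $\mathcal V$ are $O(\alpha V_1)$.
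\end{proof}

We use this through Plancherel's theorem. Choose coordinates in which the box dual to $\mathcal V$ is the unit cube, and let $g$ be supported in that cube. If $A=1+|t|\alpha V_1$, then
\begin{equation}\label{planch}
\|(1+|x|)^nm(D)g\|_2\lesssim A^n\sum_{|\kappa|\le n}\|\partial^\kappa\widehat g\|_{L^2(\operatorname{supp}m)} .
\end{equation}
In particular, $m(D)$ decays rapidly in $L^2$ between distant translates of the box.

\begin{lem}\label{data}
Let $1\le D\le R$ and $|I|\ge1/D$. Let $U$ be a translate of the box with sides $\max(1,D|I|^j)$ along $\gamma^{(j)}(s_I)$. Consider pieces with $\rho_a\lesssim D|I|^2$, and cutoffs $\vt_{a,i}$ at scales $\gtrsim(\rho_a/R)^{1/2}$ with bounded overlap in $i$. Suppose $s_a\in CI$ on the spectrum of $\vt_{a,i}u_a$. Then
\[
\frac1{|U|}\sum_{a,i}\int_U|\vt_{a,i}u_a(t)|^2\lesssim\frac RD\Big(1+\frac{|t|}R\Big)^C\|f\|_\infty^2 .
\]
\end{lem}

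\begin{proof}
Split $CI$ smoothly into arcs of length $\alpha=|I|(D/R)^{1/2}$. Apply Lemma \ref{symb} to each arc, with $V_1=1/(R\alpha)$ and $V_j=\min(1,1/(D|I|^j))$ for $j\ge2$. The dual box $U'$ contains a translate of $cU$ and has volume $\approx R\alpha|U|/(D|I|)$.

We argue by duality. Let $g_{a,i}$ be supported in $U$, and apply the adjoint operators belonging to one arc. Their multipliers have boundedly overlapping supports. By the Cauchy--Schwarz inequality and \eqref{planch}, the sum over $a,i$ has $L^1$ norm
\[
\lesssim(1+|t|/R)^C|U'|^{1/2}\Big(\sum_{a,i}\sum_\kappa\|\partial^\kappa\widehat g_{a,i}\|^2_{L^2(\operatorname{supp}m_{a,i})}\Big)^{1/2}.
\]
The derivatives here are bounded combinations of the derivatives normalized to $U$. As the arc varies, the supports of the $m_{a,i}$ have bounded overlap. There are $O(|I|/\alpha)$ arcs, and $|U'||I|/\alpha\approx R|U|/D$. A second use of the Cauchy--Schwarz inequality finishes the proof.
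\end{proof}

The case $I=[0,1]$, together with the decay of $\chi$, gives \eqref{infty}.

For \eqref{weak} we may work on one time window $[TR,(T+1)R]$, provided the bound is polynomial in $T$. Normalize $\|f\|_\infty\le R^{-1/2}(1+|T|)^{-C}$. Then the bound in Lemma \ref{data} is $O(1/D)$ on the window and grows polynomially away from it. Let $X$ be a finite set of unit cubes $Q$ in the window, with centers $(x_Q,t_Q)$, such that $\int_Q\sum_a|u_a|^2\ge v^2$. Necessarily $v\lesssim1$. We must show
\begin{equation}\label{goal}
\#X\lesssim v^{-7}\mathcal E,\qquad\mathcal E=\sum_a\|u_a(0)\|_2^2 .
\end{equation}
Conservation of energy gives $v^2\#X\lesssim R\mathcal E$, so we may assume $R\ge C/v$.

Fix a small $\ep>0$. For $D\le R$, take arcs $\tau$ of length $\approx D^{-1/2}$ and smooth cutoffs with $\sum\vt_\tau^2=1$. Put
\[
B_\tau=\{\alpha\gamma'(s_\tau)+y:|\alpha|\le\sqrt D,\ |y|\le1\}.
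\]
Partition the time axis into intervals $\Delta$ of length $D$, with left endpoints $t_\Delta$. Define
\begin{gather*}
B(Q,\tau,t)=x_Q+(t-t_Q)\gamma(s_\tau)+D^\ep B_\tau,\qquad Z_{\Delta,\tau}=\bigcup_{t_Q\in\Delta}B(Q,\tau,t_\Delta),\\
E(D)=\sum_{\Delta,\tau,a}\int_{Z_{\Delta,\tau}}|\vt_\tau u_a(t_\Delta)|^2 .
\end{gather*}
Thus $E(D)$ is the energy of the packets at scale $D$ which pass through $X$. Lemma \ref{symb} with $V=(D^{-1/2},1,\dots,1)$ shows that, for times $O(D)$, the wave $\vt_\tau u_a$ travels with velocity $\gamma(s_\tau)$, up to rapidly decaying tails at the scale of $B_\tau$. By Lemma \ref{data},
\begin{equation}\label{packet}
\sum_a\int_{B(Q,\tau,t_\Delta)}|\vt_\tau u_a(t_\Delta)|^2\lesssim D^{C\ep}D^{-1/2}.
\end{equation}

\begin{lem}\label{local}
For every $\ep'>0$ we have $v^6\#X\lesssim D^{C\ep'}(E(D)+D^{-10}\#X)$.
\end{lem}

\begin{proof}
We may assume that $\ep'\ll\ep$ and that $X$ lies over one interval $\Delta$. Write $E'=E(D)+D^{-10}\#X$.

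Consider the plank $\{tG(s_\tau)+(y,0):|t|\le D,\ y\in B_\tau\}$. Take the union of its $D^{\ep'}$-dilates centered at the cubes of $X$. Let $\Psi_\tau$ be the convolution of the indicator of this union with a Schwartz probability density whose spectrum lies in a small multiple of the dual plank. Then $\Psi_\tau-1$ is negligible on $X$. So with $\tilde u_a=\sum_\tau\Psi_\tau\vt_\tau^2u_a$, it suffices to prove
\[
\Big\|\phi*\sum_a|\tilde u_a|^2\Big\|_3^3\lesssim D^{C\ep'}E'.
\]
In the rest of this proof we suppress factors $D^{C\ep'}$.

If $\rho>1/D$, split $\tilde u_a$ into parts $\tilde u_{a,\theta}$ by cutoffs in $s_a$ to intervals $\theta$ of length $\sigma_a\approx(\rho/D)^{1/2}$. If $\rho\le1/D$, keep a single part, labelled by the interval $\theta\supset J$ of length $1/D$. Propagating from time $t_\Delta$ by \eqref{planch} and using Plancherel's theorem, we get
\begin{equation}\label{L2}
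\sum_{a,\theta}\|\tilde u_{a,\theta}\|_2^2\lesssim DE'.
\end{equation}
The tails coming from outside $Z_{\Delta,\tau}$ are absorbed in the term $D^{-10}\#X$, by Lemma \ref{data}. The Whitney decomposition bounds $\sum_a|\tilde u_a|^2$ by $C\sum|\tilde u_{a,\theta}|^2$ plus $O(\log^2 2D)$ terms $|W_{\rho,\sigma}|$. Here $\rho>1/D$ and $C\sigma_a\le\sigma\lesssim\rho$, and $W_{\rho,\sigma}$ is the sum of the products $\tilde u_{a,I}\overline{\tilde u_{a,I'}}$ with $\rho_a=\rho$, $I\sim I'$ and $|I|=\sigma$.

\emph{The Whitney terms.} On the spectrum of $\tilde u_{a,\theta}$ we have $|\Phi(s_\theta)|\lesssim1/D$, $|\Phi'(s_\theta)|\lesssim\sigma_a/\rho$ and $|\Phi''|\approx1/\rho$. So each product has spectrum in $|\zeta|_{I,0}\approx|\zeta|_{I,1}\approx\sigma^2/\rho$. Also $|\tilde u_{a,\theta}|^2\lesssim1/D$ pointwise. To see this, absorb $b_a''$ into $f$, rescale $J$, and apply Lemma \ref{data} with $D\rho,R\rho$ in place of $D,R$; the wave is essentially constant on the resulting box $U$. We use Corollary \ref{dec2} with $k=1$ in $L^3$, then Lemma \ref{dec} with index $2$ in $L^6$, and then \eqref{L2}:
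\[
\|W_{\rho,\sigma}\|_3^3\lesssim\sigma^{-1}\sum_{a,I}\|\tilde u_{a,I}\|_6^6\lesssim\sigma^{-1}(\sigma/\sigma_a)^2D^{-2}\cdot DE'\approx(\sigma/\rho)E'.
\]

\emph{The diagonal.} Let $g=\phi*\sum|\tilde u_{a,\theta}|^2$. Lemma \ref{data} with $I=[0,1]$ and $D=1$ gives $g\lesssim1$, so it suffices to show $\|g\|_2^2\lesssim E'$. The term labelled $\theta$ has spectrum in $|\zeta|_{\theta,0}\lesssim1/D$. Let $\widehat{k_I}$ be a cutoff to $\{|\zeta|_{I,0}\le C/D\}$, with $C$ large. Telescoping, we write $g=\sum_{|I|\ge1/D}g_I$, where
\[
g_I=(k_I-k_{I^+})*\phi*\sum_{\theta\subset I}|\tilde u_{a,\theta}|^2
\]
and $k_{I^+}$ is omitted for the top intervals. For the other $I$, the spectrum of $g_I$ lies in $|\zeta|_{I,0}\approx|\zeta|_{I,1}\approx1/D$. So the $g_I$ are almost orthogonal, by Lemma \ref{overlap}. Lemma \ref{data} gives $\|g_I\|_\infty\lesssim1/D$, and \eqref{L2} gives $\sum_I\|g_I\|_1\lesssim DE'$. Hence $\|g\|_2^2\lesssim E'$.
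\end{proof}

Apply Lemma \ref{local} to the part of $X$ in a ball of radius $D$. For this set $E(D)\lesssim D^{d-1+C\ep}$, by Lemma \ref{data} with $I=[0,1]$. The error term can be absorbed when $D\ge C/v$, and for smaller $D$ the trivial bound suffices. Thus
\begin{equation}\label{KT}
\#(X\cap B(z,\ell))\lesssim v^{-C}\ell^{d-1+C\ep},\qquad1\le\ell\lesssim R .
\end{equation}

To control packets which meet $X$ twice we use the following lemma, proved in Section \ref{s:tang}. Let
\[
\Pi_\ell(s)=\{tG(s)+\alpha G'(s)+y:t\in\R,\ |\alpha|\le\sqrt{D\ell},\ |y|\le\ell\}.
\]

\begin{lem}\label{tang}
There is $\kappa>0$ such that the following holds for large $D$. Let $X$ be a $1$-separated subset of a ball of radius $D$ in $\R^{d+1}$, with $\#(X\cap B(z,\ell))\le D^\kappa\ell^{d-1}$ for all $z$ and all $\ell\ge1$. Call $(Q,s)\in X\times[-2,3]$ \emph{shared} if some $Q'\in X\cap(Q+\Pi_{D^\kappa}(s))$ has $|t_Q-t_{Q'}|\ge D^{1-\kappa}$. Then
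\[
\sum_{Q\in X}|\{s:(Q,s)\text{ is shared}\}|\le D^{-\kappa}\#X .
\]
\end{lem}

\subsection{Proof of \eqref{goal}}
Let $\eta=\kappa/3$ and $\ep'\ll\ep\ll\eta$. Let $A=(C/v)^{C'}$, where $C'$ is large in terms of $\eta$ but independent of $\ep'$. Starting from $D=R$, pass from $D$ to $D'\approx D^{1-\eta}$ for as long as $D>A$. Call the last scale $D_0$. We use nested time partitions, obtained from the dyadic ones by a common random shift. Call $Q$ \emph{marginal} at scale $D$ if $t_Q$ is within $D^{1-2\eta}$ of an endpoint of an interval of length $D'$. The expected number $n_D$ of marginal cubes is $O(D^{-\eta}\#X)$.

Consider one step. Let $\Delta'\subset\Delta$ be intervals of lengths $D'$ and $D$, and put
\[
Y_{\Delta',\tau}=\bigcup_{t_Q\in\Delta'}B(Q,\tau,t_\Delta).
\]
We have
\[
u_a(t_{\Delta'})=\sum_\tau\big(\tilde b_a\vt_\tau(s_a)e^{-i(t_{\Delta'}-t_\Delta)h_a}\big)(D)\,\big[\vt_\tau u_a(t_\Delta)\big],
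\]
where $(D)$ indicates a Fourier multiplier. Split the function in brackets into its parts on and off $Y_{\Delta',\tau}$.

Let $\tau'$ be an arc at scale $D'$ whose cutoff overlaps that of $\tau$. Transport $B(Q,\tau',t_{\Delta'})$ back to time $t_\Delta$ with velocity $\gamma(s_\tau)$. The result lies in the $CD'^{\,\ep}$-dilate of $B_\tau$ concentric with $B(Q,\tau,t_\Delta)$. By \eqref{planch} and Lemma \ref{data}, the parts off $Y_{\Delta',\tau}$ therefore contribute $O((D^{-1}\#X)^{1/2})$ to $E(D')^{1/2}$. For the parts on $Y_{\Delta',\tau}$ we use only Plancherel's theorem and $\sum\vt_\tau^2=\sum\vt_{\tau'}^2=1$. This gives, with constant $1$ in front of the main term,
\[
E(D')^{1/2}\le\Big(\sum_{\Delta'}\sum_{\tau,a}\int_{Y_{\Delta',\tau}}|\vt_\tau u_a(t_\Delta)|^2\Big)^{1/2}+C(D^{-1}\#X)^{1/2}.
\]

The points which lie in only one $Y_{\Delta',\tau}$, for given $\Delta$ and $\tau$, contribute at most $E(D)$ to the sum. Suppose a point of $B(Q,\tau,t_\Delta)$ also lies in the set belonging to a different $\Delta'$. Then either $Q$ is marginal, or $(Q,s)$ is shared for all $s\in\tau$ (with $CD$ in place of $D$). Since $D>A$, \eqref{KT} allows us to apply Lemma \ref{tang} on boundedly overlapping balls of radius $CD$. By \eqref{packet}, these points contribute $\lesssim D^{C\ep}(n_D+D^{-\kappa}\#X)$. Therefore
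\[
E(D')^{1/2}\le E(D)^{1/2}+CD^{C\ep}(n_D+D^{-\kappa}\#X)^{1/2}.
\]

Sum over the steps and choose a favourable shift. The window meets at most two intervals of length $R$, so $E(R)\le2\mathcal E$. We obtain
\[
E(D_0)\lesssim\mathcal E+A^{-\eta/2}\#X ,
\]
where the last term is absent if no step was taken. Insert this in Lemma \ref{local}. We have $D_0\le A$, and $D_0\ge C/v$ with $C$ large. So the terms containing $\#X$ on the right can be absorbed, and $v^6\#X\lesssim A^{C\ep'}\mathcal E$. For small $\ep'$ we have $A^{C\ep'}\lesssim1/v$. This proves \eqref{goal} and Proposition \ref{avg}. \qed

\section{Proof of the incidence lemma}\label{s:tang}
We now prove Lemma \ref{tang}. The \emph{measure} of a set of pairs $(Q,s)$ is taken with respect to counting measure in $Q$ and Lebesgue measure in $s$. The constants $C,C_1,C_2,\dots$ do not depend on $\kappa$, which is chosen last.

\subsection{Thin planks have small multiplicity}
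We claim that outside a set of pairs of measure $D^{-2\kappa}\#X$,
\begin{equation}\label{mult}
n(Q,s):=\#\big(X\cap(Q+\Pi_{CD^\kappa}(s))\big)\le D^{C_1\kappa}.
\end{equation}
Translate $X$ and dilate it by a factor $\approx1/D$ so that its times lie in $[1,2]$. Let $\nu$ be the sum of $L^1$-normalized bumps of radius $\varrho\approx D^{\kappa-1}$ at its points. Put
\[
\mathcal H(y)=\iint\nu(y+t\gamma(s),t)\,ds\,dt ,
\]
with a smooth cutoff in $s$ equal to $1$ on $[-3,4]$.

If $Q'\in Q+\Pi_{CD^\kappa}(s)$, then the curve $x_{Q'}-t_{Q'}\gamma$ passes within $O(\varrho)$ of $x_Q-t_Q\gamma(s)$. So, if the bumps are wide enough, $\mathcal H\gtrsim n(Q,s)\varrho^{1-d}$ on the $\varrho$-ball about this point.

For $\lambda\le D$ we have $\|P_\lambda\nu\|_\infty\lesssim\lambda^2D^{d-1+\kappa}$ and $\|P_\lambda\nu\|_1\lesssim\#X$. The frequencies above $1/\varrho$ are rapidly decaying. Let $u=4d-2$. The dual of \eqref{ls} in $L^u$, with $\alpha$ close to $2/u$, gives $\|\mathcal H\|_{u'}^{u'}\lesssim D^\kappa D^{(d-1+\kappa)(u'-1)}\#X$. Since $\int\mathcal H^{u'}=\int\mathcal H\cdot\mathcal H^{u'-1}$, it follows that
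\[
\sum_Q\int n(Q,s)^{u'-1}ds\lesssim D^{C\kappa}\#X .
\]
Chebyshev's inequality proves the claim.

\subsection{Dominant scales}
Cut $X$ into time slabs of length $D^{1-\kappa}/2$. Let $X_1,X_2$ be two nonadjacent slabs; there are $O(D^{2\kappa})$ such choices. It suffices to show that the pairs $(Q,s)$ with $Q\in X_1$, which satisfy \eqref{mult} and have a partner $Q'\in X_2$, have measure $O(D^{-4\kappa}\#X)$. For $Q\in X_1$ set
\[
m_\ell(Q,s)=\#\big(X_2\cap(Q+\Pi_\ell(s))\big),\qquad\varsigma=d-\tfrac34 .
\]
Say that $\ell$ is \emph{dominant} for $(Q,s)$ if $m_{\ell'}\le(\ell'/\ell)^\varsigma m_\ell$ for all dyadic $\ell'\ge\ell$. Let $c_0=1/(8d)$.

\begin{lem}\label{hl}
Outside a set of pairs of measure $D^{-4\kappa}\#X$, every dominant $\ell\le D^{1-c_0}$ satisfies
\[
m_\ell(Q,s)\le D^{C_2\kappa}\,\#(X\cap B(Q,\ell)).
\]
\end{lem}

\begin{proof}
Fix dyadic $\ell$ and $m$. Let $\mathcal I$ be the set of pairs for which $\ell$ is dominant, $m_\ell\approx m$, and the inequality fails. Let $Y$ be the set of $Q$ whose fibre in $\mathcal I$ has measure at least $D^{-5\kappa}$. It suffices to show that $Y$ is covered by $O(D^{C\kappa}\#X/m)$ balls of radius $\ell$ centered in $Y$, with $C$ independent of $C_2$. Indeed, each such ball contains fewer than $CD^{-C_2\kappa}m$ points.

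For each arc $\tau$ of length $\approx(\ell/D)^{1/2}$, tile space by translates of $\Pi_\ell(s_\tau)$. Select the tiles which contain some $Q$ with $(Q,s)\in\mathcal I$ and $s\in\tau$. A fixed dilate of a selected tile contains $\gtrsim m$ points of $X_2$, so $O(\#X/m)$ tiles are selected for each $\tau$. Let $g_\tau$ be the sum of nonnegative Schwartz majorants of the selected tiles, localized to the ball of radius $D$, with spectrum in
\[
|\Phi(s_\tau)|\lesssim D^{-1},\qquad|\Phi'(s_\tau)|\lesssim(D\ell)^{-1/2},\qquad|\zeta|\lesssim\ell^{-1}.
\]
Then $0\le g_\tau\lesssim1$. The average $g$ of the $g_\tau$ satisfies $g\gtrsim D^{-5\kappa}$ on $B(Q,\ell)$ for every $Q\in Y$. We split $g$ at frequency $1/\ell'$, where $\ell'=\ell D^{C'\kappa}\le\sqrt{D\ell}$ and $C'$ is large.

\emph{Low frequencies.} Fix $Q_0\in Y$. Let $n_\tau$ be the number of selected tiles whose $D^\kappa$-dilate meets $B(Q_0,D^\kappa\ell')$. On $B(Q_0,\ell)$, the low part of $g_\tau$ is $\lesssim(\ell/\ell')^{d-1}n_\tau+D^{-1}$.

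Each tile counted by $n_\tau$ carries $\gtrsim m$ points of $X_2$. Since $X_2$ is separated in time from $Q_0$, each point of $X_2$ occurs in this way for only $O(D^{2\kappa})$ arcs $\tau$. Let $\tau$ run through an arc $\bar\tau$ of length $(\ell'/D)^{1/2}$. Then all these points lie in $Q+\Pi_{CD^{2\kappa}\ell'}(s)$, where $(Q,s)\in\mathcal I$ is a pair responsible for any one of the tiles. Since $\ell$ is dominant for that pair,
\[
\sum_{\tau\subset\bar\tau}n_\tau\lesssim D^{C\kappa}(\ell'/\ell)^\varsigma .
\]
There are $\approx(\ell'/\ell)^{1/2}$ arcs $\tau$ in $\bar\tau$. So the low part of $g$ is $\lesssim D^{C\kappa}(\ell/\ell')^{1/4}+D^{-1}$, which is much less than $D^{-5\kappa}$ for large $C'$.

\emph{High frequencies.} Dilate so that $\ell=1$, and put $\Lambda_1=(\ell/D)^{1/2}$. In these units the average of $\|g_\tau\|_1$ is $O(\Lambda_1^{-3}\#X/m)$. Decompose the high part of $g_\tau$ according to the dyadic sizes $\Lambda_j$ of $\Phi^{(j)}(s_\tau)$, $j\ge2$, lumping together the values below $D^{-1}$. There are $O(\log^dD)$ terms, and in each of them $\max_{j\ge2}\Lambda_j\gtrsim D^{-C'\kappa}\gg\Lambda_1$.

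Fix one term. Let $\delta\gtrsim\Lambda_1$ be the scale at which $\max_{j\ge2}\delta^j\Lambda_j\approx\delta\Lambda_1=:\Lambda_0$. Group the arcs $\tau$ into intervals $\theta$ of length $\delta$. The contribution $g^\theta$ of $\theta$ to the average satisfies $\|g^\theta\|_\infty\lesssim\delta$, and $\sum_\theta\|g^\theta\|_1\lesssim\Lambda_1^{-3}\#X/m$. Apply Lemma \ref{dec} with $u=d(d+1)$. Here $L_0,L_1\lesssim1$, $\prod L_k\approx1/\delta$ and $\prod L_k^{k-1}\approx\max_j\Lambda_j/\Lambda_1$. Since $Q_k-1\ge3(k-1)$, we get
\[
\Big\|\sum_\theta g^\theta\Big\|_u^u\lesssim D^\kappa\prod_kL_k^{u-Q_k}\,\delta^{u-1}\Lambda_1^{-3}\frac{\#X}m\lesssim D^\kappa\prod_kL_k^{-3(k-1)}\,\Lambda_1^{-3}\frac{\#X}m\lesssim D^{C\kappa}\frac{\#X}m .
\]
The high part of $g$ is $\gtrsim D^{-5\kappa}$ on each $B(Q,\ell)$ with $Q\in Y$. Chebyshev's inequality gives the required covering.
\end{proof}

\subsection{Conclusion}
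Let $\ell_0\approx D^{C_3\kappa}$ with $C_3$ large. Consider a pair $(Q,s)$, $Q\in X_1$, which has a partner in $X_2$, satisfies \eqref{mult}, and is not exceptional in Lemma \ref{hl}. Choose $\ell\ge\ell_0$ maximizing $m_\ell\ell^{-\varsigma}$. Then $\ell$ is dominant, and $\ell^\varsigma\le\ell_0^\varsigma m_\ell$ because $m_{\ell_0}\ge1$.

Since $m_\ell\le\#X\le D^{d-1+\kappa}$, we have $\ell\le D^{1-c_0}$ for small $\kappa$. So Lemma \ref{hl} applies and gives $\ell^\varsigma\le\ell_0^\varsigma D^{(C_2+1)\kappa}\ell^{d-1}$. Hence $\ell\le D^{1/4}$ for small $\kappa$.

Fix such an $\ell$, a cube $B$ of side $\ell$, and an arc $\bar\tau$ of length $(\ell/D)^{1/2}$. We count the pairs in $B\times\bar\tau$ for which this $\ell$ was chosen. By dominance and Lemma \ref{hl}, applied to any one of them, all their partners lie in a set of $O(D^{C_2\kappa}\#(X\cap3B))$ points. By the separation in time, a given partner can serve only those $s$ in an interval of length $O(D^{2\kappa-1/2})$. For each such $s$ it serves at most $D^{C_1\kappa}$ points $Q$, by \eqref{mult}. So these pairs have measure
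\[
\lesssim D^{(C_1+C_2+2)\kappa}D^{-1/2}\#(X\cap3B).
\]
Summing over the $O((D/\ell)^{1/2})$ arcs $\bar\tau$, the cubes $B$ and the dyadic $\ell\ge\ell_0$, we obtain the bound
\[
D^{(C_1+C_2+2)\kappa}\ell_0^{-1/2}\#X .
\]
This is $O(D^{-4\kappa}\#X)$ if $C_3$ is large. The proof of Lemma \ref{tang}, and with it that of Theorem \ref{main}, is complete. \qed

\end{document}
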